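\documentclass[a4paper,11pt]{article}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{rrule}{Reduction Rule}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ml}{\textsc{Min-2-Lin}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cost}{\operatorname{cost}}

\title{\bf Min-2-Lin over Fields has a Polynomial Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\ml(\F)$ is a system of linear equations over a field $\F$, each in at most two variables, and an integer $k$. The question is whether some assignment violates at most $k$ equations. The problem contains \textsc{Edge Bipartization} when $\F=\F_2$ and \textsc{Edge Multiway Cut} when $\F=\Q$. We show that over every field an instance can be reduced deterministically, with polynomially many operations, to an equivalent one with $\Oh(k^6\log^{15}k)$ equations. For finite fields this is a polynomial kernel whose degree does not depend on the field. For the rationals, a randomized step that shortens the coefficients gives a polynomial kernel as well. The main ingredient is a decomposition of homogeneous systems, obtained from a linear program that describes the optimal extensions of all boundary values simultaneously.
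\end{abstract}

\section{Introduction}

The $\ml(\F)$ problem takes a system $S$ of equations $ax+by=c$ over $\F$ and an integer $k$, and asks whether $S$ can be made consistent by removing at most $k$ equations. Several basic cut problems have this form. Writing $u+v=1$ over $\F_2$ for each edge $uv$ of a graph gives \textsc{Edge Bipartization}. Writing $u=v$ over $\Q$ for each edge, and tying the terminals to distinct numbers by $k+1$ equations each, gives \textsc{Edge Multiway Cut}. In particular, $\ml(\Q)$ is {\sf NP}-hard~\cite{DJPSY94}.

Parameterized algorithms for the problem are well understood. Crowston et al.~\cite{CGJY13} showed that $\ml(\F_2)$ is fixed parameter tractable, and that three variables per equation make it {\sf W}[1]-hard. Dabrowski et al.~\cite{DJOOW23} extended both statements to all fields, and more generally to all Euclidean domains, with efficient arithmetic. For fields their algorithm runs in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.

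Much less is known about preprocessing. A \emph{polynomial kernel} is a polynomial time algorithm that replaces an instance with parameter $k$ by an equivalent instance of the same problem whose size and parameter are $k^{\Oh(1)}$. A \emph{randomized} kernel may err with small probability. See~\cite{FLSZ19} for background. As noted in~\cite{CGJY13}, the work of Kratsch and Wahlstr\"om~\cite{KW14} gives a randomized polynomial kernel for $\ml(\F_2)$. Equations of the special form $x-y=c$ define a group feedback problem. For such problems, Kratsch and Wahlstr\"om~\cite{KW20} obtained kernels whose degree grows with the order of the group. Wahlstr\"om~\cite{Wah22} later obtained quasipolynomial kernels for their edge versions and for \textsc{Edge Multiway Cut}, using \emph{multicut-mimicking networks}. Very recently Sheng and Xiao~\cite{SX26} constructed such networks of polynomial size, and deduced a kernel with $\Oh(k^6)$ edges for \textsc{Edge Multiway Cut}. These results leave open whether $\ml(\Q)$ has a polynomial kernel, and whether finite fields admit kernels of a common degree.

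The algorithms give little guidance here. The problem is fixed parameter tractable over $\mathbb{Z}$ as well as over $\Q$. Yet over $\mathbb{Z}$ it contains \textsc{Edge Multicut}~\cite{DJOOW23}, and so has no polynomial kernel unless ${\sf NP}\subseteq{\sf coNP/poly}$~\cite{CKPPW14}. Over a field, what separates $\ml$ from the cut problems above is the presence of cycles such as $\{x=2y,\ x=3y\}$. Such a cycle is consistent, but it determines the value of everything connected to it. An instance may contain any number of disjoint cycles of this kind, and which of them a solution has to break or cut off depends on the values it chooses elsewhere. Dabrowski et al.\ deal with them by branching over up to $4^k$ \emph{important balanced subgraphs}~\cite{DJOOW23}, and in later work by a randomized covering procedure that also takes exponential time~\cite{DJOOW26}.

We prove that, over every field, $\ml$ can be reduced deterministically to $\Oh(k^6\log^{15}k)$ equations (Theorem~\ref{thm:main}). Up to the logarithmic factor this is the bound of Sheng and Xiao for the special case of \textsc{Edge Multiway Cut}. Over $\F_q$ the output has $\Oh(k^6\log^{15}k\cdot\log(kq))$ bits. Over $\Q$ its coefficients may still be long. We shorten them by a randomized step and obtain a randomized polynomial kernel (Theorem~\ref{thm:Q}). We know of no earlier polynomial kernel for $\ml$ over an infinite field.

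\medskip
\noindent{\bf Our methods.}
We first compute an assignment that violates $\Oh(k\log n)$ equations, where $n$ is the size of the system. As in~\cite{DJOOW23}, we shift the variables so that this assignment becomes zero. The equations it satisfies then form a homogeneous system $H$, which is attached to the remaining equations through a set $T$ of $p=\Oh(k\log n)$ terminal variables. Our main contribution is a polynomial time algorithm that splits the other variables of $H$ into two sets $M$ and $N$ such that
\begin{enumerate}\setlength\itemsep{-.7mm}
\item whatever values are given to $T$, every optimal extension is zero on $N$,
\item only $\Oh(p)$ equations connect $N$ to the other variables, and
\item after the variables are rescaled, all but $\Oh(p\log^2 n)$ of the equations inside $M$ have the form $u=v$.
\end{enumerate}
Once $N$ is set to zero, all but $\Oh(k\log^3 n)$ equations of the instance are equalities. The equalities form a graph, which we replace by a multicut-mimicking network. The theorem of Sheng and Xiao is used as a black box at this point, and it is the only source of the exponent $6$.

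To find $M$ and $N$ we write down a polytope that contains the support and the set of violated equations of every optimal extension. Its cycle constraints are in the style of the relaxation for biased graphs of Lee and Wahlstr\"om~\cite{LW16}. We add constraints saying that nothing is gained by setting a group of non-terminals to zero. By averaging at most $n$ points of the polytope we get a single point in which every variable that is ever nonzero has weight at least $1/n$. Rounding such a point would ordinarily lose a factor of $n$. The added constraints prevent this loss, because they force the fractional cost among the variables of weight about $\theta$ to be $\Oh(\theta p)$. Each of the $\Oh(\log n)$ weight classes can therefore be rounded separately, at cost $\Oh(p\log n)$.

\section{Basic Notions}

Throughout, $\F$ is a field, logarithms are binary, and the constants hidden by $\Oh(\cdot)$ are absolute. Graphs may have loops and parallel edges.

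A \emph{system} $S$ is a finite multiset of linear equations over $\F$, each in at most two variables, on a variable set $V(S)$. Its \emph{size} is the number of variables plus the number of equations. For an assignment $\varphi:V(S)\to\F$ we let $\cost_S(\varphi)$ be the number of equations that $\varphi$ violates, and $\opt(S)$ is the minimum of this number.

After terms are collected, an equation with two nonzero coefficients is called a \emph{link}, and an equation with one is called a \emph{loop}. We assume that there are no other equations. Indeed, $0=0$ can be dropped, and $0=c$ with $c\ne0$ can be replaced by $x=0$ and $x=1$ for a new variable $x$. We may thus regard $S$ as a graph on $V(S)$. For $B\subseteq V(S)$, we write $S[B]$ for the system on $B$ formed by the equations with all their variables in $B$, and $\delta(B)$ for the set of links with exactly one variable in $B$. An \emph{equality} is a link equivalent to $u=v$. If $\ell$ assigns numbers to equations and $C$ is a set of equations, then $\ell(C)=\sum_{e\in C}\ell_e$.

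A system is \emph{homogeneous} if all its constant terms are zero. In a homogeneous system a loop says $v=0$, and a link says $v=\gamma u$ for some $\gamma\neq0$. We call $\gamma$ the \emph{gain} of the link from $u$ to $v$; its gain from $v$ to $u$ is $\gamma^{-1}$. Walks consist of links only. The gain of a walk $W$ is the product of the gains along it, and $\ell(W)$ counts each link as often as $W$ traverses it. A homogeneous system is \emph{balanced} if it has a solution in which every variable is nonzero.

For a general field, \emph{polynomial time} means polynomially many steps, where an arithmetic operation or an equality test in $\F$ counts as one step. The bit complexity over finite fields and over $\Q$ is treated in Subsection~\ref{sec:main}.

\section{A polynomial kernel for \ml}

The rest of the paper concerns the following problem.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
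$\ml(\F)$

\smallskip
\begin{tabular}{r l}
\textit{Instance:} & A system $S$ over $\F$ and a nonnegative integer $k$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Is $\opt(S)\le k$?
\end{tabular}
\end{minipage}}
\end{center}

\noindent Positive integer weights, as allowed in~\cite{DJOOW23}, are covered too, since an equation of weight $w$ acts like $\min\{w,k+1\}$ copies of itself. An instance with $k\le1$ can be solved by Gaussian elimination, and an instance with at most $k$ equations is a yes instance. We therefore assume $2\le k\le n$, where $n$ is the size of $S$. When an algorithm has determined the answer, it outputs the empty system for YES, and $k+1$ copies of each of $x=0$ and $x=1$ for NO.

\subsection{Known Tools and Elementary Rules}

We begin with two operations that leave $\opt(S)$ unchanged.

\begin{rrule}\label{rule:subst}
Given a variable $v$ and $a,b\in\F$ with $a\neq0$, substitute $av+b$ for $v$ in all equations.
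\end{rrule}

\begin{rrule}\label{rule:detach}
Given an equation $e$, do the following for each variable $v$ of $e$. Create a new variable $t_{e,v}$, replace $v$ by $t_{e,v}$ in $e$, and add the equality $t_{e,v}=v$.
\end{rrule}

The first rule is an invertible change of variables. For the second, an old assignment extends at the same cost by giving $t_{e,v}$ the value of $v$. Conversely, if the restriction of a new assignment violates $e$, then the new assignment violates at least one of the equations that replaced $e$.

We also need three results from the literature. The first is the region growing lemma.

\begin{theorem}[\cite{LR99,GVY96}]\label{thm:regions}
Let $G$ be a graph with at most $n$ vertices, $n\ge2$, let $\ell$ be nonnegative rational edge lengths, and let $\rho>0$ be rational. In polynomial time one can find a set $Y$ of $\Oh(\ell(E(G))\log n/\rho)$ edges, and a rooted spanning tree of each component of $G-Y$, such that every edge of $G-Y$ and every tree path starting at a root has length at most $\rho$.
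\end{theorem}

\noindent The trees are the shortest path trees of the grown balls. The usual statement has no condition on single edges. It is obtained by adding to $Y$ the at most $\ell(E(G))/\rho$ edges and loops longer than $\rho$, none of which is a tree edge.

\begin{theorem}[\cite{GLS88}]\label{thm:gls}
Let $P\subseteq[0,1]^d$ be a nonempty polytope defined by inequalities with integer coefficients of polynomial bit length. Given a separation oracle for $P$, a point of $P$ maximizing a given rational linear function can be found in oracle-polynomial time. Moreover, a rational-valued submodular set function can be minimized in oracle-polynomial time.
\end{theorem}

Let $G$ be a graph, let $T\subseteq V(G)$, and let $\cP$ be a partition of $T$. We denote by $\lambda_G(\cP)$ the least number of edges whose removal leaves no component that meets two different parts of $\cP$.

\begin{theorem}[{\cite[Lemma 2.2]{SX26}}]\label{thm:sx}
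Let $G$ be a loopless graph, let $T$ be an independent set of $G$ incident with $D\ge1$ edges, and let $k\ge1$. In deterministic polynomial time one can compute a loopless graph $G'$ with $T\subseteq V(G')$ and at most $kD^5+D$ edges such that, for every partition $\cP$ of $T$,
\[
\min\{\lambda_{G'}(\cP),k+1\}=\min\{\lambda_G(\cP),k+1\}.
\]
\end{theorem}

\subsection{A structural decomposition}\label{sec:decomp}

Let $H$ be a homogeneous system and let $T\subseteq V(H)$. An assignment $\varphi$ is \emph{$T$-optimal} if no assignment that agrees with $\varphi$ on $T$ has smaller cost. There may be infinitely many such assignments. The next lemma confines the nonzero variables of all of them to one part of $H$ that is close to being balanced.

\begin{lemma}\label{lem:decomp}
Let $H$ be a homogeneous system of size at most $n$, where $n\ge2$. Let $T\subseteq V(H)$ and $p=|\delta(T)|$. In polynomial time one can compute a partition of $V(H)\setminus T$ into sets $M$ and $N$, and a set $Y\subseteq H[M]$, such that
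\begin{enumerate}[(i)]
\item\label{it:zero} every $T$-optimal assignment is zero on $N$,
\item\label{it:bd} $|\delta(N)|\le 2p$,
\item\label{it:size} $|Y|=\Oh(p\log^2n)$, and
\item\label{it:bal} $H[M]-Y$ is balanced.
\end{enumerate}
The algorithm also returns a solution of $H[M]-Y$ with no zero value.
\end{lemma}

\begin{proof}
Let $V=V(H)$. There are three steps. We first compute one fractional point that accounts for all $T$-optimal assignments. We then cut $V\setminus T$ along the level sets of this point, which yields $M$ and $N$. Finally we round within each level, which yields $Y$.

\medskip
\noindent{\bf The polytope and the fractional point.}
For $B\subseteq V$ and $v\in B$, let $d_B(v)$ be the number of links between $v$ and $V\setminus B$. Let $P$ consist of all $(y,z)\in[0,1]^V\times[0,1]^H$ that satisfy
\begin{align}
z_e&\ge|y_u-y_v| &&\text{for every link $e$ with ends $u$ and $v$,}\label{eq:link}\\
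z_e&\ge y_v &&\text{for every loop $e$ at $v$,}\label{eq:loop}\\
z(W)&\ge y_v &&\text{for every closed walk $W$ at $v$ of gain $\neq1$,}\label{eq:walk}\\
z(H[B])&\le\sum_{v\in B}d_B(v)\,y_v &&\text{for every $B\subseteq V\setminus T$.}\label{eq:opt}
\end{align}
In~\eqref{eq:walk} we include only walks with at most $2n$ steps. Thus $P$ is a polytope defined by inequalities with small integer coefficients, and it contains the origin.

\medskip
\noindent{\em Claim 1.} Let $\varphi$ be $T$-optimal. Let $y$ be the indicator vector of $\{v\mid\varphi(v)\ne0\}$, and let $z$ be the indicator vector of the equations violated by $\varphi$. Then $(y,z)\in P$.

\medskip
\noindent{\em Proof of Claim 1.} A homogeneous link with exactly one nonzero end is violated, and so is a loop at a nonzero variable. This gives~\eqref{eq:link} and~\eqref{eq:loop}. If $\varphi$ satisfies all links of a closed walk at $v$ of gain $\gamma\ne1$, then $\varphi(v)=\gamma\varphi(v)$, so $\varphi(v)=0$. This gives~\eqref{eq:walk}.

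For~\eqref{eq:opt}, let $\varphi'$ be zero on $B$ and equal to $\varphi$ elsewhere. It satisfies all of $H[B]$. An equation with no variable in $B$ keeps its status. A link of $\delta(B)$ can change its status only if $\varphi$ is nonzero at its end in $B$. Since $\varphi'$ agrees with $\varphi$ on $T$, we obtain
\[
0\le\cost_H(\varphi')-\cost_H(\varphi)\le-z(H[B])+\sum_{v\in B}d_B(v)\,y_v,
\]
as required.\hfill$\diamond$

\medskip
\noindent{\em Claim 2.} The separation problem for $P$ can be solved in polynomial time.

\medskip
\noindent{\em Proof of Claim 2.} Given a rational point $(y,z)$, we check the bounds $0\le y,z\le1$ and the inequalities~\eqref{eq:link} and~\eqref{eq:loop} directly. Assume that they hold.

To check~\eqref{eq:walk} at $v$, compute a shortest path tree of the component of $v$, rooted at $v$, with respect to the lengths $z$. Let $\mu(u)$ and $\gamma(u)$ be the length and the gain of the tree path from $v$ to $u$. Call a link $e$ of this component, with ends $a$ and $b$, \emph{bad} if its gain from $a$ to $b$ differs from $\gamma(b)/\gamma(a)$. A bad link and the two tree paths to its ends form a closed walk at $v$ of gain $\ne1$. This walk has at most $2n$ steps and length $\mu(a)+z_e+\mu(b)$. Conversely, every closed walk at $v$ of gain $\ne1$ uses some bad link $e$, since otherwise its gain telescopes to $1$. Its length is then at least $\mu(a)+z_e+\mu(b)$. So it is enough to test one walk for each bad link.

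As a function of $B$, the right side of~\eqref{eq:opt} is the cut function of a digraph with nonnegative capacities: a link $uv$ contributes an arc from $u$ to $v$ of capacity $y_u$ and an arc from $v$ to $u$ of capacity $y_v$. Hence it is submodular. The left side is supermodular, because $z\ge0$. The right side minus the left side is therefore submodular, and we minimize it over $B\subseteq V\setminus T$ by Theorem~\ref{thm:gls}.\hfill$\diamond$

\medskip
Using Claim 2 and Theorem~\ref{thm:gls}, we compute for each $v\in V$ a point of $P$ whose coordinate $y_v$ is as large as possible. From now on $(y,z)$ denotes the average of these $|V|\le n$ points. It belongs to $P$ by convexity. If some $T$-optimal assignment is nonzero at $v$, then by Claim 1 the maximum for $v$ equals $1$. Consequently,
\begin{equation}\label{eq:avg}
y_v\ge 1/n\quad\text{whenever some $T$-optimal assignment is nonzero at $v$.}
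\end{equation}

\medskip
\noindent{\bf The sets $M$ and $N$, and proof of~(\ref{it:zero}) and~(\ref{it:bd}).}
For $0<\theta\le1$ define
\[
B_\theta=\{v\in V\setminus T\mid y_v\le\theta\},\qquad g(\theta)=|\delta(B_\theta)|,\qquad I(\theta)=\int_0^\theta g(s)\,ds .
\]
The function $g$ is a step function. Since $B_1=V\setminus T$, we have $g(1)=p$.

\medskip
\noindent{\em Claim 3.} For every $0<\theta\le 1$ we have $z(H[B_\theta])\le\theta g(\theta)$ and $I(\theta)\le\theta p$.

\medskip
\noindent{\em Proof of Claim 3.} Put $B=B_\theta$ and $\sigma=\sum_{v\in B}d_B(v)y_v$. By~\eqref{eq:opt} and the definition of $B$,
\[
z(H[B])\le\sigma\le\theta g(\theta),
\]
which is the first assertion.

To bound $I(\theta)$, we determine for each link $e$ the measure of the set of $s\in(0,\theta]$ with $e\in\delta(B_s)$. Note that $B_s\subseteq B$ for these $s$. If both ends $u,v$ of $e$ lie in $B$, the measure is $|y_u-y_v|$, which is at most $z_e$ by~\eqref{eq:link}. If exactly one end $v$ lies in $B$, the measure is $\theta-y_v$. If no end lies in $B$, it is zero. Summing over all links gives
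\begin{equation}\label{eq:diff}
I(\theta)\le z(H[B])+\theta g(\theta)-\sigma\le\theta g(\theta).
\end{equation}
The function $I(\theta)/\theta$ is continuous on $(0,1]$. Outside a finite set it has derivative $(\theta g(\theta)-I(\theta))/\theta^2$, which is nonnegative by~\eqref{eq:diff}. Hence it is nondecreasing. Using~\eqref{eq:diff} once more, we get $I(\theta)/\theta\le I(1)\le g(1)=p$.\hfill$\diamond$

\medskip
Let $L=\lceil\log n\rceil+1$ and $\theta_0=1$. For $1\le i\le L$, Claim 3 gives $I(2^{1-i})\le2^{1-i}p$. The average of $g$ over the interval $[2^{-i},2^{1-i})$ is thus at most $2p$, and we can choose
\begin{equation}\label{eq:theta}
\theta_i\in[2^{-i},2^{1-i})\quad\text{with}\quad g(\theta_i)\le2p .
\end{equation}
To find $\theta_i$ it suffices to try $2^{-i}$ and the values $y_v$ in this interval. We set
\[
M_i=B_{\theta_{i-1}}\setminus B_{\theta_i}\quad(1\le i\le L),\qquad M=M_1\cup\dots\cup M_L,\qquad N=B_{\theta_L}.
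\]
Every $v\in N$ has $y_v\le\theta_L<2^{1-L}\le1/n$, so~(\ref{it:zero}) follows from~\eqref{eq:avg}. Property~(\ref{it:bd}) is the case $i=L$ of~\eqref{eq:theta}.

\medskip
\noindent{\bf The set $Y$, and proof of~(\ref{it:size}) and~(\ref{it:bal}).}
Fix $1\le i\le L$. We have $\theta_{i-1}\le2^{2-i}$ and $g(\theta_{i-1})\le2p$, also for $i=1$. As $M_i\subseteq B_{\theta_{i-1}}$, Claim 3 and the definition of $M_i$ give
\begin{equation}\label{eq:layer}
z(H[M_i])\le 8p\cdot2^{-i}\qquad\text{and}\qquad y_v>2^{-i}\ \text{ for all $v\in M_i$.}
\end{equation}
Apply Theorem~\ref{thm:regions} to $H[M_i]$ with lengths $z$ and $\rho=2^{-i}/3$. By~\eqref{eq:layer}, the resulting set $Y_i$ has $\Oh(p\log n)$ elements.

\medskip
\noindent{\em Claim 4.} A solution of $H[M_i]-Y_i$ with no zero value can be found in polynomial time.

\medskip
\noindent{\em Proof of Claim 4.} By~\eqref{eq:loop} and~\eqref{eq:layer}, every loop of $H[M_i]$ is longer than $\rho$, so it belongs to $Y_i$. In each component of $H[M_i]-Y_i$, give the root $r$ the value $1$, and give every other variable the gain of its tree path from $r$. These values are nonzero. Suppose that they violate a link of the component. This link and the tree paths to its ends form a closed walk $W$ at $r$ of gain $\ne1$ with at most $2n$ steps. Its length satisfies $z(W)\le3\rho=2^{-i}<y_r$, contrary to~\eqref{eq:walk}.\hfill$\diamond$

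\medskip
Let $Y$ consist of $Y_1,\dots,Y_L$ and of all links that join two different sets $M_i$. A link between $M_i$ and $M_j$, where $i<j$, belongs to $\delta(B_{\theta_i})$. By~\eqref{eq:theta} there are at most $2pL$ such links, so $|Y|=\Oh(p\log^2n)$. The system $H[M]-Y$ is the disjoint union of the systems $H[M_i]-Y_i$, and the solutions from Claim 4 combine to a solution with no zero value. This proves~(\ref{it:size}) and~(\ref{it:bal}).
\end{proof}

\subsection{Results on Almost Consistent Systems}\label{sec:almost}

Two more lemmas connect the decomposition to the kernel. The first provides an approximate solution. Rounding by region growing is known from unique games over finite alphabets~\cite{GT06} and from biased graphs~\cite{LW16}. We give a short proof for arbitrary fields, using iterative reweighting in the manner of Clarkson~\cite{Cla95}.

\begin{lemma}\label{lem:approx}
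Given an instance $(S,k)$ of size $n$, one can in polynomial time either conclude correctly that $\opt(S)>k$, or find an assignment of cost $\Oh(k\log n)$.
\end{lemma}

\begin{proof}
We maintain lengths $\ell$ on the equations, all equal to $1$ at the start. In each round we apply Theorem~\ref{thm:regions} to $S$ with $\rho=\ell(S)/(12k)$, and obtain a set $Y$ of $\Oh(k\log n)$ equations.

Consider a component of $S-Y$ with root $r$. The links of its tree express each of its variables as an affine function of $r$. After substitution, every other equation of the component takes the form $\alpha r=\beta$. Its solution set is $\F$, a single point, or empty. If in every component these sets have a common point, we obtain a solution of $S-Y$ and return it.

Otherwise, some component has one or two equations whose solution sets already have no common point. Together with the at most four tree paths from $r$ to their variables, they form an inconsistent set $C\subseteq S$ with
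\[
\ell(C)\le6\rho=\frac{\ell(S)}{2k}.
\]
We double the length of each equation of $C$ and begin a new round.

After $t$ doublings we have $\ell(S)\le n(1+\frac1{2k})^t\le n\exp(\frac{t}{2k})$. Suppose that some assignment violates at most $k$ equations. It violates an equation of every set $C$, so one equation has been doubled at least $t/k$ times. Then $2^{t/k}\le n\exp(\frac t{2k})$, which gives $t\le k\ln n/(\ln2-\frac12)<6k\ln n$. Hence after $\lceil6k\ln n\rceil$ doublings we may stop and report that $\opt(S)>k$.
\end{proof}

The second lemma is the passage from equalities to terminal cuts that is used for group feedback problems in~\cite{KW20,Wah22}, combined with Theorem~\ref{thm:sx}.

\begin{lemma}\label{lem:equal}
Let $(S,k)$ be an instance, and let $X\subseteq S$ be a given nonempty set such that $S-X$ consists of equalities. In polynomial time one can compute an equivalent instance $(S',k)$ with $\Oh(k|X|^5)$ equations.
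\end{lemma}

\begin{proof}
Apply Reduction Rule~\ref{rule:detach} to each equation of $X$. Let $T$ be the set of new variables and let $X'$ be the set of rewritten equations. All variables of $X'$ lie in $T$. The equations outside $X'$ are equalities, and they form a loopless graph $G$. In $G$ the set $T$ is independent, and it is incident with $D$ edges, where $1\le D\le2|X|$.

For $\tau:T\to\F$, let $\cP_\tau$ be the partition of $T$ into classes of equal value. The least number of equalities of $G$ violated by an extension of $\tau$ is $\lambda_G(\cP_\tau)$. Indeed, the equalities violated by any extension separate the parts of $\cP_\tau$. Conversely, given an edge set $Z$ that separates the parts, assign to each component of $G-Z$ the common value of its vertices in $T$, or zero if it has none. This extension violates only equalities in $Z$. Therefore
\begin{equation}\label{eq:cut}
\opt(S)=\min_{\tau:T\to\F}\bigl(\cost_{X'}(\tau)+\lambda_G(\cP_\tau)\bigr).
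\end{equation}
Let $G'$ be the graph given by Theorem~\ref{thm:sx}, and let $S'$ consist of $X'$ and one equality for each edge of $G'$. The same argument shows that~\eqref{eq:cut} holds with $S'$ and $G'$ in place of $S$ and $G$. Whether the right side is at most $k$ depends on the graph only through the numbers $\min\{\lambda_G(\cP_\tau),k+1\}$, and these are the same for $G$ and $G'$. So the instances are equivalent. Finally, $S'$ has at most $|X|+kD^5+D$ equations.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

We now assemble the kernel from the results of Subsections~\ref{sec:decomp} and~\ref{sec:almost}.

\begin{theorem}\label{thm:main}
For every field $\F$ there is a deterministic polynomial time algorithm that transforms an instance $(S,k)$ of $\ml(\F)$ into an equivalent instance $(S',k)$ with $\Oh(k^6\log^{15}k)$ equations and variables. Over $\Q$ and over finite fields, its running time is polynomial in the bit length of the input. In particular, $\ml(\F_q)$ has a kernel with $\Oh(k^6\log^{15}k\cdot\log(kq))$ bits.
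\end{theorem}

\begin{proof}
Let $n$ be the size of $S$. We first describe a reduction to $\Oh(k^6\log^{15}n)$ equations.

Run the algorithm of Lemma~\ref{lem:approx}, and answer NO if it reports that $\opt(S)>k$. Otherwise it returns an assignment $\varphi_0$ that violates a set $X_0$ of $\Oh(k\log n)$ equations. If $X_0$ is empty, answer YES. Using Reduction Rule~\ref{rule:subst}, substitute $v+\varphi_0(v)$ for every variable $v$. All equations outside $X_0$ become homogeneous.

Next apply Reduction Rule~\ref{rule:detach} to each equation of $X_0$. Let $T$ be the set of new variables, let $X_1$ be the set of rewritten equations, and let $H$ consist of all other equations, including the new equalities. Then $H$ is a homogeneous system of size at most $5n$, and $H[T]$ has no equations. In $H$ we have
\[
p=|\delta(T)|\le2|X_0|=\Oh(k\log n).
\]
Apply Lemma~\ref{lem:decomp} to $H$ and $T$. We obtain sets $M$, $N$ and $Y$, and a solution $\psi$ of $H[M]-Y$ with no zero value.

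The equations of $X_1$ involve only variables of $T$. Hence an assignment of minimum cost for $H\cup X_1$ is $T$-optimal for $H$, and by~(\ref{it:zero}) it is zero on $N$. We may therefore replace every variable of $N$ by the constant $0$ without changing the optimum. The equations of $H[N]$ become $0=0$ and are dropped, while the links of $\delta(N)$ become loops.

Now substitute $\psi(v)v$ for every $v\in M$, again by Reduction Rule~\ref{rule:subst}. Since $\psi$ has no zero value, each equation of $H[M]-Y$ is a link $au+bv=0$ with $a\psi(u)=-b\psi(v)\neq0$. It turns into $a\psi(u)(u-v)=0$, which is an equality. Let $X$ be the set of all other equations of the current system. They come from $X_1$, $\delta(T)$, $\delta(N)$ and $Y$. By~(\ref{it:bd}) and~(\ref{it:size}),
\[
1\le|X|\le|X_0|+3p+|Y|=\Oh(k\log^3n).
\]
Lemma~\ref{lem:equal} now yields an equivalent instance with $\Oh(k^6\log^{15}n)$ equations. We discard the variables that occur in no equation, so that the same bound holds for the size.

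To remove the dependence on $n$, we run the whole reduction a second time on its own output. The result has
\[
m=\Oh\bigl(k^6(\log k+\log\log n)^{15}\bigr)
\]
equations. If $m\le\log n$, we decide the instance in polynomial time by testing all $2^m$ subsystems for consistency. Otherwise $\log n<m=\Oh(k^6\log^{15}k\cdot\sqrt{\log n})$. This implies $\log\log n=\Oh(\log k)$, and thus $m=\Oh(k^6\log^{15}k)$.

It remains to consider bit lengths. Over $\F_q$, each field operation takes time polynomial in $\log q$, and each output equation takes $\Oh(\log(kq))$ bits. Over $\Q$, the reduction forms a new field element by composing the equations along paths and then applying a bounded number of further operations. One run therefore multiplies the largest bit length of a coefficient by $n^{\Oh(1)}$, and there are two runs. The linear programs contain no field elements, and Gaussian elimination over $\Q$ takes polynomial time.
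\end{proof}

Over $\Q$, Theorem~\ref{thm:main} bounds the number of coefficients but not their length. The usual device of reducing modulo a random prime completes the kernel. This is the only step in the paper that uses randomness.

\begin{theorem}\label{thm:Q}
$\ml(\Q)$ has a randomized polynomial kernel with error probability at most $2^{-k}$. Moreover, with the same error probability, an instance can be compressed in polynomial time into an equivalent instance of $\ml$ over a prime field that is described, together with the prime, by $\Oh(k^7\log^{16}k)$ bits.
\end{theorem}

\begin{proof}
Let $\beta$ be the bit length of the input. Apply Theorem~\ref{thm:main} and clear denominators. We get an equivalent system $Ax=c$ over $\Q$ with integer coefficients, $m=\Oh(k^6\log^{15}k)$ equations, and bit length $\beta^{\Oh(1)}$. We may assume $m\ge1$. There are at most $R=(m+1)^k=2^{\Oh(k\log k)}$ sets $Z$ of at most $k$ equations. If $R\le\beta$, we try all of them and decide the instance. So assume that $\beta<R$.

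For each such $Z$, let $A_Zx=c_Z$ be the system that remains after $Z$ is removed. Over any field, it is consistent exactly when $A_Z$ and $[A_Z\mid c_Z]$ have the same rank. For the analysis, fix in each of these two integer matrices a nonzero minor of maximum order, taking $1$ for a matrix of rank zero. Call a prime \emph{bad} if it divides one of the at most $2R$ chosen minors. Reduction modulo a prime that is not bad preserves all the ranks, and hence the answer. By Hadamard's inequality each minor has $\beta^{\Oh(1)}$ bits. The number of bad primes is therefore at most $2R\beta^{\Oh(1)}=R^{\Oh(1)}$.

There are $\Omega(2^h/h)$ primes below $2^h$. For a suitable $h=\Oh(k\log k)$, at most a $2^{-k-1}$ fraction of them are bad. We draw $\Oh(hk)$ independent uniform integers below $2^h$ and let $q$ be the first prime among them. With probability at most $2^{-k-1}$ there is none, and then we take $q=2$. Otherwise $q$ is a uniformly random prime below $2^h$. Thus, with probability at least $1-2^{-k}$, the system modulo $q$ with parameter $k$ is an equivalent instance over $\F_q$. It takes $\Oh(m(h+\log m))=\Oh(k^7\log^{16}k)$ bits.

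Finally, $\ml$ over a prime field given in the input belongs to {\sf NP}, and $\ml(\Q)$ is {\sf NP}-hard. A polynomial time many-one reduction maps the compressed instance to an instance of $\ml(\Q)$ with $k^{\Oh(1)}$ bits. We cap its parameter at its number of equations, and this gives the kernel.
\end{proof}

\end{document}
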